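\documentclass[11pt]{article}
\usepackage{amsmath}
\begin{document}

\title{Exact Decoupling, Masses, Radii and Regge Trajectories of Mixed $\Sigma_u^-$--$\Pi_u$ Hybrid Charmonium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, the coupled $\Sigma_u^-$--$\Pi_u$ Schr\"odinger equations of hybrid charmonium are treated analytically. A conserved operator is found which decouples them exactly, at every angular momentum $L$, for a family of potentials in which the $\Sigma_u^-$--$\Pi_u$ splitting is a free function. The family contains linear confinement with the string splitting $2\pi/r$, and its states obey exact relations between mass, radius and Regge slope. For all potentials with a linear plus $1/r$ tail, masses and radii at large $L$ are obtained in terms of complete elliptic integrals, with the mixing included to all orders. The error in the mass is proved to be $O(L^{-4/3})$, while the level spacing is of order $L^{-1/3}$. The Regge trajectories are found to be neither linear nor parallel.
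\end{abstract}

\section*{1. INTRODUCTION}

Hybrid charmonium mesons give access to the excitations of the gluonic field between a charm quark and its antiquark. In the Born--Oppenheimer approach each excitation supplies a static potential, and lattice simulations show that the lowest two are $\Pi_u$ and $\Sigma_u^-$ \cite{JKM,Capitani,SW}. States are labelled by the radial quantum number $n$, the quark spin $S$, and the sum $L$ of the orbital and gluonic angular momenta. Parity and charge conjugation of a $\Sigma_u^-$ state are
\begin{equation}
P=(-1)^L,\qquad C=(-1)^{L+S}.
\end{equation}
For $L\geq1$, one of the two $\Pi_u$ combinations has the same quantum numbers, so the two channels mix.

In ref.~\cite{Akbar}, masses and radii of $\Sigma_u^-$ charmonium are computed numerically for $L\leq2$ and $n\leq6$, without this mixing. A single channel is also used in refs.~\cite{Capitani,SW,KB}. In ref.~\cite{Berwein15}, the mixing is shown to be a leading order effect and the coupled equations are derived. These equations are the present standard \cite{OS,Berwein24,Brambilla26}, and their levels are found numerically.

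Regge trajectories display the squared mass as a function of $L$ or $n$. In ref.~\cite{Akbar}, the computed points are fitted by almost parallel straight lines. For one channel with linear confinement, the excitation energy is known to grow with the power $2/3$ of the quantum numbers \cite{QR}. An approximate mass formula for hybrids is obtained in ref.~\cite{Semay} with auxiliary fields, again for one channel.

Here the coupled problem is treated. It is decoupled exactly for a family of potentials, and closed formulas with error estimates are derived for general confining potentials. The factorization used below extends supersymmetric quantum mechanics in three dimensions \cite{Witten,ABI}, which is its case $\lambda=0$. The spin one Coulomb problem of ref.~\cite{Nikitin} belongs to that case. Factorization is used to find symmetries of matrix Hamiltonians in ref.~\cite{ACIN}. The reduction of semiclassical quantization to a matrix transport equation is also known \cite{LF,Keppeler}. The new steps are the identity (\ref{AB}) for $\lambda\neq0$ and the explicit solution (\ref{transport}) of the transport equation.

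The equations and potentials are defined in section 2. Masses are derived in section 3, radii in section 4 and Regge trajectories in section 5. Section 6 contains a comparison with lattice potentials and the limits of the results.

\section*{2. POTENTIAL MODEL FOR $\Sigma_u^-$--$\Pi_u$ STATES}

Let $m$ be the quark mass, $M$ the meson mass, $s=\sqrt{L(L+1)}$ and $\partial=d/dr$. Quark spin interactions are omitted. For $L\geq1$, the radial function $U=(U_\Sigma,U_\Pi)^T$ satisfies \cite{Berwein15,OS}
\begin{equation}
\left[\frac1m\left(-\partial^2+\frac{\mathcal C}{r^2}\right)+\begin{pmatrix}V_\Sigma&0\\0&V_\Pi\end{pmatrix}\right]U=(M-2m)U,\qquad
\mathcal C=\begin{pmatrix}s^2+2&-2s\\-2s&s^2\end{pmatrix}.\label{SE}
\end{equation}
The sign of the off-diagonal entries is a phase convention. The eigenvalues of $\mathcal C$ are $\ell(\ell+1)$ with $\ell=L\pm1$. A bound state is a solution with $U(0)=0$ and $\int|U|^2dr=1$. The single channel equation of ref.~\cite{Akbar} is the first row of eq.~(\ref{SE}) with $U_\Pi$ dropped, which is exact only for $L=0$. Two classes of potentials are considered.

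\paragraph{Class I.} For real constants $V_1$ and $\lambda\neq0$, and a real function $w(r)$,
\begin{equation}
V_\Sigma=V_1+\frac1m\left(\lambda r^2+w^2+w'-\frac{2w}r\right),\qquad
V_\Pi=V_1+\frac1m\left(\lambda r^2+w^2-w'\right).\label{classI}
\end{equation}
Here $w$ is smooth on $[0,\infty)$, $w$ and $w'$ grow at most polynomially, and both potentials tend to $+\infty$ at large $r$. With $w=mrg(r)$,
\begin{equation}
V_\Sigma-V_\Pi=2rg'(r).\label{split}
\end{equation}
The splitting can therefore be prescribed, after which $V_1$, $\lambda$ and the integration constant of $g$ remain adjustable.

\paragraph{Class II.} For $\Lambda=\Sigma,\Pi$, all $r>0$ and some $\sigma>0$,
\begin{equation}
\left|V_\Lambda(r)-V_0-\sigma r-\frac{c_\Lambda}r\right|\leq\frac{C_0}{r^2}.\label{classII}
\end{equation}
This allows any bounded shape at intermediate distance and a Coulomb term at the origin. The abbreviations
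\[
M_0=2m+V_0,\qquad E=M-M_0,\qquad \bar c=\tfrac12(c_\Sigma+c_\Pi),\qquad d=\tfrac12(c_\Sigma-c_\Pi)
\]
are used. The string spectrum gives $d=\pi$, and this value is imposed in ref.~\cite{OS}. The spin singlet potential $V_\Sigma$ of ref.~\cite{Akbar} also satisfies eq.~(\ref{classII}).

The two classes overlap. The choice $w=-md-\gamma r$ and $\lambda=-\gamma^2$, with $\gamma=\sigma/(2d)$ and $d>0$, gives
\begin{equation}
V_\Sigma=V_0+\sigma r+\frac{2d}r,\qquad V_\Pi=V_0+\sigma r,\qquad V_0=V_1+md^2+\frac\gamma m.\label{string}
\end{equation}
A nonzero $\lambda$ is essential here, because it cancels the $r^2$ term of $w^2$.

\section*{3. MASS OF $\Sigma_u^-$--$\Pi_u$ STATES}

\subsection*{Exact decoupling}

\paragraph{Result 1.} For class I and real $L\geq1$, put $\mathcal E=m(M-2m-V_1)$ and
\begin{equation}
a=\tfrac12\left(\mathcal E\pm\sqrt{\mathcal E^2-4\lambda s^2}\right),\qquad b=\mathcal E-a.\label{ab}
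\end{equation}
At every level $a$ is real, and there is a basis of bound states each of which satisfies, for one of the two signs,
\begin{equation}
\begin{aligned}
U_\Sigma'&=\left(w-\frac1r\right)U_\Sigma-\left(1-\frac{s^2}{ar^2}\right)\phi,\\
\phi'&=-\left(w-\frac1r\right)\phi+(a-\lambda r^2)U_\Sigma,\qquad U_\Pi=\frac{s\phi}{ar}.
\end{aligned}\label{reduced}
\end{equation}
Conversely, every solution of eq.~(\ref{reduced}) solves eq.~(\ref{SE}) with
\begin{equation}
M=2m+V_1+\frac1m\left(a+\frac{\lambda L(L+1)}a\right).\label{massI}
\end{equation}
Thus the fourth order system (\ref{SE}) splits into two independent problems of second order.

\paragraph{Derivation.} Define two columns and two rows,
\[
D=\begin{pmatrix}\partial+w-1/r\\ s/r\end{pmatrix},\quad
X=\begin{pmatrix}r\\0\end{pmatrix},\quad
G=(-s/r,\ \partial+w),\quad Y=(0,\ r),
\]
and, with $\partial^\dagger=-\partial$, the operators
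\[
A=DD^\dagger+\lambda XX^\dagger,\qquad B=G^\dagger G+\lambda Y^\dagger Y.
\]
Multiplying out gives
\[
A+B=-\partial^2+\frac{\mathcal C}{r^2}+\lambda r^2+\mathrm{diag}\left(w^2+w'-\frac{2w}r,\ w^2-w'\right),
\]
so eq.~(\ref{SE}) reads $(A+B)U=\mathcal EU$. The products of rows with columns are $GD=0$, $YX=0$, $YD=s$ and $GX=-s$. Hence $AB=\lambda s(DY-XG)$, where
\[
DY=\begin{pmatrix}0&r(\partial+w)\\0&s\end{pmatrix},\qquad
XG=\begin{pmatrix}-s&r(\partial+w)\\0&0\end{pmatrix}.
\]
This relation and its adjoint give
\begin{equation}
AB=BA=\lambda L(L+1).\label{AB}
\end{equation}
So $A$ maps solutions of eq.~(\ref{SE}) to solutions of the same mass.

The boundary conditions are also preserved. A bound state and its first two derivatives decay exponentially, so $AU$ is square integrable at infinity. At the origin the exponents of eq.~(\ref{SE}) are $L$, $L+2$, $1-L$ and $-1-L$. A bound state therefore has $U=O(r)$ and $U'=O(1)$, and $\phi=D^\dagger U$ is bounded. Applying $D^\dagger$ to $(A+B)U=\mathcal EU$ gives
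\[
\left(-\partial^2+\frac{s^2}{r^2}+w^2-w'-\frac{2w}r+\lambda r^2-\mathcal E\right)\phi=2\lambda rU_\Sigma=O(r^2).
\]
The exponents of this equation are $L+1$ and $-L$, so a bounded solution has $\phi=O(r^2)$ and $\phi'=O(r)$. It follows that $AU=D\phi+\lambda XX^\dagger U=O(r)$.

Thus $A$ acts on the finite dimensional space of bound states of mass $M$. It is symmetric there, since the boundary terms vanish, and it can be diagonalized. Then $AU=aU$ and $BU=bU$ with real $a,b$, where $a+b=\mathcal E$ and $ab=\lambda s^2\neq0$. This is eq.~(\ref{ab}). The two components of $AU=aU$ and the definition of $\phi$ are equivalent to eq.~(\ref{reduced}). Conversely, $AU=aU$ implies $aBU=BAU=\lambda s^2U$, which gives eq.~(\ref{massI}).

\subsection*{Closed mass formula}

For class II, put $j=L+\frac12$ and
\begin{equation}
r_0=\left(\frac{j^2}{m\sigma}\right)^{1/3},\qquad
\alpha=\frac{\bar c\,mr_0}j,\qquad \beta=\frac{d\,mr_0}j,\qquad
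\varepsilon=\frac{2+mC_0}{j^2}.
\end{equation}
For $e>3\cdot2^{-2/3}$, let $x_1>x_2>0>x_3$ be the roots of $F(x)=ex^2-x^3-1$. Let $\mathsf K$, $\mathsf E$ and
\[
\mathsf\Pi(\nu)=\int_0^{\pi/2}\frac{d\theta}{(1-\nu\sin^2\theta)\sqrt{1-k^2\sin^2\theta}}
\]
be the complete elliptic integrals with $k^2=(x_1-x_2)/(x_1-x_3)$. Put $T=x_3\mathsf K+(x_1-x_3)\mathsf E$ and $x_*=e+\beta^2$. For $n=1,2,\dots$, the number $e$ is fixed by
\begin{equation}
\frac2{\sqrt{x_1-x_3}}\left[\frac{eT}3-\frac1{x_1}\mathsf\Pi\left(1-\frac{x_2}{x_1}\right)\right]=\frac\pi j\left(n-\frac12\right).\label{action}
\end{equation}

\paragraph{Result 2.} Fix potentials of class II and a constant $\Gamma>0$, and let $j$ be large with $m^2\leq\Gamma\sigma j$. The states of eq.~(\ref{SE}) can be labelled by $(n,\pm)$, each label occurring once, so that for all $n\leq\Gamma j$
\begin{equation}
M_\pm(n,L)=M_0+\sigma r_0\left[e+\frac{\bar q_\pm}j+O(\varepsilon)\right],\label{massII}
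\end{equation}
\begin{equation}
\bar q_\pm=\frac1T\left[\alpha\mathsf K\pm\frac{\sqrt{1+\beta^2x_*^2}}{x_*-x_1}\;\mathsf\Pi\left(\frac{x_2-x_1}{x_*-x_1}\right)\right].\label{qbar}
\end{equation}
The error constant depends only on $\Gamma$ and the potentials.

At fixed $m$ the error in the mass is $O(L^{-4/3})$. The quark velocity on a circular orbit is $v=(\sigma j/2m^2)^{1/3}$, so the result also covers the heavy quark limit at any fixed velocity, however small.

\paragraph{Derivation.} \emph{Step 1: scaling.} Put $r=r_0x$ and $h=1/j$, and measure $E$ in units of $\sigma r_0$. Let $\tau_x,\tau_z$ be Pauli matrices. The matrix $\mathcal C-j^2+2j\tau_x=\frac34+\tau_z+2(j-s)\tau_x$ has norm less than 2. The operator of eq.~(\ref{SE}) therefore differs by at most $\varepsilon/x^2$ from the operator $\hat H$ with symbol $H_0+hH_1$, where $\hat p=-ih\,d/dx$ and
\[
H_0=p^2+x+\frac1{x^2},\qquad H_1=\frac\alpha x+\frac\beta x\tau_z-\frac2{x^2}\tau_x.
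\]
The numbers $\alpha$ and $\beta$ are bounded by assumption, so $\hat H\geq1/(2x^2)$ for small $h$. By the min--max principle, the ratio of corresponding eigenvalues of the two operators lies between $1-2\varepsilon$ and $1+2\varepsilon$. It is enough to treat $\hat H$.

\emph{Step 2: transport along an orbit.} A dot denotes the derivative along the flow of $H_0$, that is $\dot x=2p$ and $\dot p=2x^{-3}-1$. Regard $x_*=H_0+\beta^2$ as a conserved function on phase space, and put
\[
Z=ip-\beta\tau_z+\frac{\tau_x}x,\qquad \rho=Z^\dagger Z=p^2+\beta^2+\frac1{x^2}=x_*-x>0.
\]
Since $-i\dot Z=2x^{-3}-1+2ip\tau_x/x^2$, multiplication gives
\[
\left(H_1-\frac\alpha x\right)Z-i\dot Z=\frac\beta xZ\tau_z-1.
\]
The matrix $W_0=Z/\sqrt\rho$ is unitary, and $\dot\rho=-2p$. Hence
\begin{equation}
W_0^\dagger H_1W_0-iW_0^\dagger\dot W_0=\frac\alpha x+\frac\beta x\tau_z-\frac{Z^\dagger+ip}\rho
=\frac\alpha x+\frac{\beta x_*\tau_z-\tau_x}{x(x_*-x)}.\label{transport}
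\end{equation}
The matrix $\beta x_*\tau_z-\tau_x$ is constant on each orbit, and its eigenvalues never meet. A rotation $W_1$, depending smoothly on $H_0$ and $\beta$, diagonalizes it. For $W=W_0W_1$,
\begin{equation}
W^\dagger H_1W-iW^\dagger\dot W=\mathrm{diag}(q_+,q_-),\qquad
q_\pm=\frac\alpha x\pm\frac{\sqrt{1+\beta^2x_*^2}}{x(x_*-x)}.\label{q}
\end{equation}

\emph{Step 3: quantization.} Two standard facts are used.

(i) Eigenfunctions with eigenvalue at most $e_1$ are $O(h^\infty)$ outside any phase space neighbourhood of $\{H_0\leq e_1\}$. The symbol may be changed outside such a neighbourhood at a cost $O(h^\infty)$ in these eigenvalues, provided its principal part stays above $e_1$ by a fixed amount there \cite{DS}.

(ii) Let $\{H_0\leq e_1\}$ be compact, with a nondegenerate minimum as its only critical point. Below $e_1$, the $n$th eigenvalue of a scalar self-adjoint operator with Weyl symbol $H_0+hq+O(h^2)$ is $e+h\bar q(e)+O(h^2)$, uniformly down to $n=1$. Here $\oint_{H_0=e}p\,dx=2\pi h(n-\frac12)$, and $\bar q(e)$ is the time average of $q$ on that orbit \cite{HR,CdV}.

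The condition $n\leq\Gamma j$ keeps $e$ below a fixed $e_1$, and the sublevel sets of $H_0$ are discs. By (i), the coefficients of $\hat H$ may be replaced by smooth bounded ones on the whole line. Since a disc is contractible, $W$ extends from $\{H_0\leq e_1+1\}$ to a smooth unitary function which is constant outside a compact set. Its Weyl quantization is unitary up to $O(h)$. Let $\hat W$ be the unitary factor in its polar decomposition.

Now $\hat W^\dagger\hat H_0\hat W=\hat H_0+\hat W^\dagger[\hat H_0,\hat W]$. Because $H_0$ is scalar, the commutator has symbol $-ih\dot W+O(h^2)$. By eq.~(\ref{q}), the symbol of $\hat W^\dagger\hat H\hat W$ on the disc is $H_0+h\,\mathrm{diag}(q_+,q_-)+O(h^2)$. Off-diagonal terms outside the disc are dropped by (i). Then (ii) gives the eigenvalues $e+h\bar q_\pm+O(h^2)$. All symbols depend smoothly on $(\alpha,\beta)$ in a compact set, so the estimates are uniform.

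\emph{Step 4: the integrals.} On an orbit, $|p|=\sqrt F/x$ and $dt=x|dx|/(2\sqrt F)$. The substitution $x=x_1-(x_1-x_2)\sin^2\theta$ gives
\begin{equation}
\int_{x_2}^{x_1}\left\{1,\ x,\ \frac1{y-x}\right\}\frac{dx}{\sqrt F}
=\frac2{\sqrt{x_1-x_3}}\left\{\mathsf K,\ T,\ \frac1{y-x_1}\mathsf\Pi\left(\frac{x_2-x_1}{y-x_1}\right)\right\}.\label{ell}
\end{equation}
The case $y=x_*$ gives eq.~(\ref{qbar}). Next, $\int F'dx/\sqrt F=0$ implies $\int x^2dx/\sqrt F=\frac{2e}3\int x\,dx/\sqrt F$. Therefore
\[
\int_{x_2}^{x_1}|p|\,dx=\int_{x_2}^{x_1}\left(\frac{ex}3-\frac1x\right)\frac{dx}{\sqrt F},
\]
and the case $y=0$ gives eq.~(\ref{action}). This completes the derivation.

\medskip
For the single channel equation, the same steps give $(\alpha+\beta)/x$ in place of $q_+$. For $d\geq0$, eq.~(\ref{q}) shows that $q_+>(\alpha+\beta)/x$ everywhere. Throughout the range of Result 2, the single channel mass therefore lies below $M_+$ by at least a fixed fraction of the level spacing.

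\section*{4. RADII}

The root mean square radius $R$ and its two parts are defined by
\begin{equation}
R^2=R_\Sigma^2+R_\Pi^2,\qquad R_\Lambda^2=\int_0^\infty r^2|U_\Lambda|^2dr.
\end{equation}

\paragraph{Result 3.} Every state of Result 1 satisfies the exact relation
\begin{equation}
bR_\Sigma^2+aR_\Pi^2=L(L+1).\label{sumrule}
\end{equation}
Every state of Result 2 satisfies
\begin{equation}
R^2=r_0^2\left[\frac{8e^2}{15}-\frac{2\mathsf K}{5T}+O(j\varepsilon)\right].\label{radius}
\end{equation}

\paragraph{Derivation.} The expectation value of $A$ is $a=\|\phi\|^2+\lambda R_\Sigma^2$. Inserting $\phi=arU_\Pi/s$ and multiplying by $s^2/a$ gives eq.~(\ref{sumrule}).

For eq.~(\ref{radius}), let $f(e)$ be the time average of $x^2$ and $t_0(e)$ the period. Both are smooth, including at the minimum of $H_0$. The function
\[
u=\frac1{t_0}\int_0^{t_0}t\,\big[x(t)^2-f(H_0)\big]dt
\]
of the initial point is smooth and satisfies $\dot u=x^2-f(H_0)$. It is cut off outside the disc of Step 3.

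An exact eigenfunction is exponentially small away from the classically allowed interval. By Step 1, after a cutoff it solves the eigenvalue equation of $\hat H$ up to $O(\varepsilon)$ in norm. Hence $\langle[\hat H,\hat u]\rangle=O(\varepsilon)$. This commutator has symbol $-ih\dot u+O(h^2)$, and $(\hat H_0-e)U=O(h)$. It follows that $\langle x^2\rangle=f(e)+O(\varepsilon/h)$.

Finally, $\int_{x_2}^{x_1}d(x\sqrt F)=0$ gives $\frac52\overline{x^2}=2e\,\overline x-\overline{x^{-1}}$ for the time averages. By Step 4, $\overline x=2e/3$ and $\overline{x^{-1}}=\mathsf K/T$. This proves eq.~(\ref{radius}).

\medskip
For $\lambda>0$, both $a$ and $b$ are positive. Then eq.~(\ref{sumrule}) places $R^2$ between $L(L+1)/a$ and $L(L+1)/b$, which are fixed by the mass. Whenever $a\neq b$, it also determines the mixing from the mass and radius:
\begin{equation}
\frac{R_\Sigma^2-R_\Pi^2}{R^2}=\pm\frac{\mathcal E-2s^2/R^2}{\sqrt{\mathcal E^2-4\lambda s^2}}.\label{mixing}
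\end{equation}

\section*{5. REGGE TRAJECTORIES}

\subsection*{Exact slope}

Let $P_\Lambda=\int|U_\Lambda|^2dr$, and treat $L$ as continuous. For every nondegenerate level of class I,
\begin{equation}
\frac{dM^2}{dL}=\frac{2M(2L+1)}{mL(L+1)}\,\big(bP_\Sigma+aP_\Pi\big).\label{slope}
\end{equation}
To derive this, the Hellmann--Feynman theorem is applied to $\mathcal E=\|D^\dagger U\|^2+\|GU\|^2+\lambda R^2$, with $U$ real:
\[
\frac{d\mathcal E}{ds}=2\int\big(U_\Pi\,D^\dagger U-U_\Sigma\,GU\big)\frac{dr}r.
\]
Here $D^\dagger U=arU_\Pi/s$, and the first component of $BU=bU$ gives $GU=-brU_\Sigma/s$. So $d\mathcal E/ds=2(aP_\Pi+bP_\Sigma)/s$, which is eq.~(\ref{slope}).

\subsection*{The $(L,M^2)$ plane}

For spin singlets this is the $(J,M^2)$ plane. Put $r_c=(2j^2/m\sigma)^{1/3}$ and $\Omega=\sigma r_c/j$. For class II at fixed $n$,
\begin{equation}
M_\pm=M_0+\frac32\sigma r_c+\sqrt3\,\Omega\left(n-\frac12\right)+\frac{\bar c}{r_c}\pm\sqrt{\Omega^2+\frac{d^2}{r_c^2}}+O(\sigma r_0\varepsilon).\label{orbital}
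\end{equation}
Indeed, expansion about the minimum $x_c=2^{1/3}$ of $H_0$ gives $ex_c^2=3+\sqrt3(2n-1)/j+O(j^{-2})$. The average $\bar q_\pm$ is smooth in $e$, so it differs by $O(1/j)$ from the value of $q_\pm$ at the minimum. There, with $z=\beta^2x_c^2$,
\[
x_*-x_c=\frac{1+z}{x_c^2},\qquad 1+\beta^2x_*^2=\frac{(1+z)^2(4+z)}4,\qquad q_\pm=\frac\alpha{x_c}\pm\frac{\sqrt{4+z}}{x_c^2}.
\]
Substitution in eq.~(\ref{massII}) gives eq.~(\ref{orbital}).

At fixed $m$, differences of eq.~(\ref{orbital}) give
\begin{equation}
\begin{aligned}
M_\pm^2(n,L+1)-M_\pm^2(n,L)&=\Omega\,(2M_0+3\sigma r_c)+O(L^{-2/3}),\\
M_\pm^2(n+1,L)-M_\pm^2(n,L)&=\sqrt3\,\Omega\,(2M_0+3\sigma r_c)+O(L^{-2/3}).
\end{aligned}
\end{equation}
Both the slope and the distance between neighbouring trajectories grow as $L^{1/3}$. The trajectories are therefore neither linear nor parallel. The mixing term in eq.~(\ref{orbital}) approaches $\pm\Omega$, which displaces the two branches by one full unit of $L$ in opposite directions.

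\subsection*{The $(n,M^2)$ plane}

\paragraph{Result 4.} Let the potentials be of class II, with $V_\Lambda=\kappa/r+O(1)$ at the origin and the same $\kappa$ in both channels. At fixed $m$ and $L\geq1$, the high levels form doublets. With a suitable origin for the integer $n$, and $\Lambda=\Sigma,\Pi$,
\begin{equation}
\begin{aligned}
M_\Lambda&=M_0+E_n+\frac{(2c_\Lambda+\kappa)\,\sigma\ln n}{6E_n}+O(n^{-2/3}),\\
E_n&=\left(\frac{\sigma^2}m\right)^{1/3}\left[\frac{3\pi}2\left(n+\frac L2+\frac14\right)\right]^{2/3}.
\end{aligned}\label{radial}
\end{equation}

\paragraph{Derivation.} Rescale so that $m=\sigma=1$, and put $Q=\sqrt E$ and $t=Qr$. For $r\leq1$ the equation is
\[
U_{tt}=\left[\frac{\mathcal C}{t^2}-1+\frac\kappa{Qt}+O(Q^{-2})\right]U.
\]
On $t\leq1$, Hardy's inequality shows that the last two terms are a form perturbation of relative size $O(1/Q)$. The logarithmic derivative matrix of the regular solutions at $t=1$ is therefore within $O(1/Q)$ of its free value.

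The free solutions are Riccati--Bessel functions of orders $L\pm1$. Since the orders differ by two, both equal $\sin(t-(L+1)\pi/2)+O(1/t)$ up to sign. The free phase is thus the same in every channel basis.

On $1\leq t\leq Q$, variation of constants is used. The perturbation has integral $O(\ln Q/Q)$, so terms beyond first order are $O(\ln^2Q/Q^2)$. At first order, the oscillating terms and the remainders contribute $O(1/Q)$. What is left is the phase shift $-\kappa\ln Q/(2Q)$.

For $r\geq1$, the decaying solutions are compared with $\mathrm{Ai}(r-E)$, whose phase at $r=1$ is $\frac23E^{3/2}-Q+\frac\pi4+O(1/Q)$. The perturbation is $\mathrm{diag}(c_\Sigma,c_\Pi)/r+O(r^{-2})$. With the usual Airy weights, the Volterra kernel is $O(r^{-1}|E-r|^{-1/2})$, and its integral is $O(\ln E/Q)$. First order is again sufficient. Up to a matrix of size $O(1/Q)$, the phase shift is diagonal, with entries
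\[
-\pi c_\Lambda\int_1^\infty\mathrm{Ai}^2(r-E)\frac{dr}r=-\frac{c_\Lambda\ln E}{2Q}+O(1/Q).
\]

The data $(U,U'/Q)$ at $r=1$ of the regular solutions, and those of the decaying solutions, each define a unitary $2\times2$ matrix. A level occurs when the ratio of these matrices has eigenvalue one. By the above, this ratio is $\mathrm{diag}(\exp2i\Phi_\Sigma,\exp2i\Phi_\Pi)+O(1/Q)$, with
\[
\Phi_\Lambda=\frac23E^{3/2}-\pi\left(\frac L2+\frac14\right)-\frac{(2c_\Lambda+\kappa)\ln E}{4Q}.
\]
By matrix Sturm theory, its eigenvalues pass through one in only one direction as $E$ increases \cite{Atkinson}. Each large $n$ therefore gives exactly two states, with $\Phi_\Lambda=\pi n+O(1/Q)$. Solving for $E$ and restoring units gives eq.~(\ref{radial}).

\medskip
The single channel equation has $\frac12\sqrt{L(L+1)+9/4}-\frac12$ in place of $\frac L2+\frac14$. For $L=1$ these numbers are $0.53$ and $0.75$. Hence its error does not become small compared with the level spacing at large $n$ either.

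\subsection*{Mixing along the trajectories}

For the potentials (\ref{string}), $\mathcal E=mE+m^2d^2+\gamma$ and $\lambda=-\gamma^2$. The virial theorem gives $E=\frac32\sigma\langle r\rangle+d\int U_\Sigma^2dr/r$. Positivity of the kinetic energy gives $E\geq\sigma\langle r\rangle+2d\int U_\Sigma^2dr/r$. Together they imply $R\geq\langle r\rangle\geq E/(2\sigma)$.

At fixed $L$ and $n\to\infty$, the ratio (\ref{mixing}) then tends to $\pm1$. At fixed $n$ and $L\to\infty$, $E$ is of order $L^{2/3}$ and the ratio is $O(L^{-1/3})$. Measured by their shares of $R^2$, the two channels thus separate along radial trajectories and mix equally along orbital trajectories.

\section*{6. DISCUSSION AND CONCLUSIONS}

In this paper, the coupled equations of $\Sigma_u^-$--$\Pi_u$ hybrids are decoupled exactly for the potentials (\ref{classI}). For $\lambda<0$ the two roots in eq.~(\ref{ab}) never coincide, and the choice of root is a conserved quantum number. It replaces the labels $\Sigma_u^-$ and $\Pi_u$, which are not conserved for $L\geq1$. Eqs.~(\ref{sumrule}) and (\ref{slope}) apply to ground states and excited states alike.

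Class I comes close to the lattice potentials at intermediate distances. Fit 1 of ref.~\cite{SW} reads, in GeV with $r$ in fm,
\[
V_\Pi=\frac{0.0124}r+1.135+0.372r^2,\qquad V_\Sigma-V_\Pi=\frac{1.56r^2}{1+1.2r+2.1r^2}.
\]
This splitting is reproduced exactly by integrating eq.~(\ref{split}), which is elementary. The mass $m=1.454$ GeV is taken from ref.~\cite{Akbar}. The values $g(0)=-0.145$ GeV, $V_1=1.035$ GeV and $\lambda/m=0.69$ GeV/fm$^2$ are chosen by hand. Substitution in eq.~(\ref{classI}) gives Table 1, where all differences are below 20 MeV. They grow outside this range, to about 80 MeV at 0.1 fm and 90 MeV at 1.1 fm. The table suggests that the symmetry holds approximately for low-lying hybrid charmonium, but it is not an error bound on the masses.

\begin{table}[h]
\caption{Lattice potentials of ref.~\cite{SW} in GeV. The last row is the lattice value minus the class I value in MeV, which is the same in both channels.}
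\begin{center}
\tabcolsep=4pt\small
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|}\hline
$r$ (fm)&0.2&0.3&0.4&0.5&0.6&0.7&0.8&0.9&1.0\\\hline
$V_\Pi$&1.212&1.210&1.226&1.253&1.290&1.335&1.389&1.450&1.519\\
$V_\Sigma$&1.259&1.300&1.363&1.436&1.516&1.601&1.691&1.784&1.882\\\hline
difference&15&$-7$&$-16$&$-14$&$-4$&9&17&12&$-18$\\\hline
\end{tabular}
\end{center}
\end{table}

For general confining potentials, eqs.~(\ref{massII}) and (\ref{radius}) give the masses and radii at large $L$ from $m$, $V_0$, $\sigma$, $c_\Sigma$ and $c_\Pi$ alone. Unlike the results of refs.~\cite{Akbar,KB,Semay}, they include the mixing, whose effect is of the same order as the level spacing. Its strength in eq.~(\ref{orbital}) is set by $\Omega r_c/d=2v/d$, and no expansion in this ratio is made. The straight lines of ref.~\cite{Akbar} are fits over a short range and cannot be continued to high excitations.

The results have two limits. Results 2 and 4 and eq.~(\ref{radius}) are asymptotic, and their error constants are not evaluated, so they do not replace the numerical masses of the lowest multiplets in refs.~\cite{Berwein15,OS,Brambilla26}. Also, all statements concern eq.~(\ref{SE}). That equation omits quark spin, other gluonic levels, open charm thresholds and relativistic effects, and the last three become important for highly excited physical charmonium. The derivations do not depend on the flavour, so they apply to hybrid bottomonium as well.

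\begin{thebibliography}{99}

\bibitem{JKM} K. J. Juge, J. Kuti, and C. Morningstar, Phys. Rev. Lett. \textbf{90}, 161601 (2003).

\bibitem{Capitani} S. Capitani, O. Philipsen, C. Reisinger, C. Riehl, and M. Wagner, Phys. Rev. D \textbf{99}, 034502 (2019).

\bibitem{SW} C. Schlosser and M. Wagner, Phys. Rev. D \textbf{105}, 054503 (2022); arXiv:2111.00741.

\bibitem{Akbar} N. Akbar, \emph{Masses, Radii and Regge Trajectories of $\Sigma_u^-$ State Hybrid Charmonium}, arXiv:2007.05342 (2020).

\bibitem{KB} R. Kaushal and Bhaghyesh, arXiv:2610.21490 (2026).

\bibitem{Berwein15} M. Berwein, N. Brambilla, J. Tarr\'us Castell\`a, and A. Vairo, Phys. Rev. D \textbf{92}, 114019 (2015).

\bibitem{OS} R. Oncala and J. Soto, Phys. Rev. D \textbf{96}, 014004 (2017).

\bibitem{Berwein24} M. Berwein, N. Brambilla, A. Mohapatra, and A. Vairo, arXiv:2408.04719 (2024).

\bibitem{Brambilla26} N. Brambilla, R. Bruschini, A. Mohapatra, F.-Z. Peng, and T. Scirpa, arXiv:2608.04105 (2026).

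\bibitem{QR} C. Quigg and J. L. Rosner, Phys. Rep. \textbf{56}, 167 (1979).

\bibitem{Semay} C. Semay, F. Buisseret, and B. Silvestre-Brac, Phys. Rev. D \textbf{79}, 094020 (2009).

\bibitem{Witten} E. Witten, J. Diff. Geom. \textbf{17}, 661 (1982).

\bibitem{ABI} A. A. Andrianov, N. V. Borisov, and M. V. Ioffe, Phys. Lett. A \textbf{105}, 19 (1984).

\bibitem{Nikitin} A. G. Nikitin, J. Math. Phys. \textbf{54}, 123506 (2013); arXiv:1308.4279.

\bibitem{ACIN} A. A. Andrianov, F. Cannata, M. V. Ioffe, and D. N. Nishnianidze, J. Phys. A \textbf{30}, 5037 (1997).

\bibitem{LF} R. G. Littlejohn and W. G. Flynn, Phys. Rev. A \textbf{44}, 5239 (1991).

\bibitem{Keppeler} S. Keppeler, Ann. Phys. (N.Y.) \textbf{304}, 40 (2003).

\bibitem{DS} M. Dimassi and J. Sj\"ostrand, \emph{Spectral Asymptotics in the Semi-Classical Limit} (Cambridge University Press, 1999).

\bibitem{HR} B. Helffer and D. Robert, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{41}, 291 (1984).

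\bibitem{CdV} Y. Colin de Verdi\`ere, Ann. Henri Poincar\'e \textbf{6}, 925 (2005).

\bibitem{Atkinson} F. V. Atkinson, \emph{Discrete and Continuous Boundary Problems} (Academic Press, 1964), chapter 10.

\end{thebibliography}
\end{document}
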